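\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{exxa}[theo]{Example}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\QED}{\hfill$\Box$\medskip}
\renewcommand{\bar}{\overline}

\begin{document}
\title{A Short Proof of the Second-order Tail Asymptotics\\ of Deflated Risks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:} Hashorva, Ling and Peng expanded the tail of a deflated risk $X=RS$ to second order in the Fr\'echet, Gumbel and Weibull max-domains of attraction. We obtain all three expansions from one lemma of Breiman type, in which the multiplier may depend on the threshold. The only results quoted from regular variation are two first-order facts, Potter's bounds and the uniform convergence theorem. The proof also covers a boundary case that was excluded in the Gumbel domain.

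{\bf JEL classification:} G22

{\bf MSC:} 60G70, 26A12, 91G05
\end{quote}

\section{Introduction}

A deflated risk is the product $X=RS$ of a loss $R\ge0$ and an independent discount factor $S\in(0,1)$. We denote the distribution functions of $R,S,X$ by $F,G,H$ and their tails by $\bar F,\bar G,\bar H$. How much deflation changes the chance of a large loss depends on the max-domain of attraction of $F$. The first-order answer is due to Breiman (1965) in the Fr\'echet domain and to Hashorva et al.\ (2010) in the Gumbel and Weibull domains.

The second-order terms were found by Hashorva, Ling and Peng (2014), cited below as HLP. Their proofs rest on the uniform second-order inequalities of Draisma et al.\ (1999), see also Drees (1998). In each of the Gumbel and Weibull cases they split an integral into three terms and dominate these separately. One of the Gumbel terms is split into three again, and its treatment requires a strictly negative second-order parameter for $S$. Ling and Peng (2015) treat these two domains together, with weights and third-order terms, by means of higher-order regular variation and an extension of Drees' inequality. They keep the same restriction on $S$ in the Gumbel domain. Related expansions of partial moments appear in Mao and Hu (2012).

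The contribution of this note is a simpler proof of the three theorems of HLP. For $x>0$, on the event $\{R>x\}$ we have
\[
RS>x\quad\Longleftrightarrow\quad \frac1{1-S}\Bigl(1-\frac xR\Bigr)>1 .
\]
In the Gumbel and Weibull cases $1/(1-S)$ has a regularly varying tail. These cases are therefore Breiman's situation with the roles exchanged: the deflator supplies the heavy tail, and the relative overshoot $1-x/R$ supplies the multiplier. Lemma \ref{key} treats any multiplier that is a small perturbation of a fixed random variable, and each theorem follows by substitution. No expectation has to be cut into ranges, and neither the first-order tail theorems nor the inequalities of Draisma et al.\ are used.

Several ingredients are borrowed. The quantile representation of $\bar H$ and the use of dominated convergence follow HLP, who also note the regular variation of the tail of $1/(1-S)$ in their section on estimation. The two bounds in Lemma \ref{bounds} are weak relatives of the inequalities of Drees and Draisma et al., and we prove them in full. For this we use the classical telescoping argument for Potter-type bounds (Bingham et al.\ (1987), Chapter 3), and a reduction to first order in the spirit of Omey and Willekens (1988) and de Haan and Stadtm\"uller (1996).

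The theorems are stated in Section \ref{main}, and two examples in Section \ref{ex} clarify their scope. Section \ref{proofs} contains the proofs, except for that of Lemma \ref{bounds}, which forms the Appendix.

\section{Main results}\label{main}

We first fix the notation. Put $D_\tau(z)=(z^\tau-1)/\tau$ and $D_0(z)=\log z$. Other quotients with a vanishing second-order parameter in the denominator are likewise read as limits. A positive measurable function $b$ belongs to $RV_\tau$ if $b(tz)/b(t)\to z^\tau$ as $t\to\infty$ for all $z>0$. Auxiliary functions are eventually nonzero and of constant sign.

A measurable, eventually positive function $f$ belongs to $2RV_{\beta,\tau}$, $\tau\le0$, with auxiliary function $A(t)\to0$ if
\begin{equation}\label{2RV}
\frac{f(tz)}{f(t)}=z^\beta\bigl[1+A(t)\bigl(D_\tau(z)+o(1)\bigr)\bigr],\qquad t\to\infty,\ z>0 .
\end{equation}
Let $U(t)=\inf\{y:1/\bar F(y)\ge t\}$ for $t>1$, and $U=0$ on $(0,1]$. We write $U\in2ERV_{0,\rho}$, $\rho\le0$, with auxiliary functions $a>0$ and $\tilde A(t)\to0$ if, as $t\to\infty$ and for all $z>0$,
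\begin{equation}\label{2ERV}
\frac{U(tz)-U(t)}{a(t)}=\log z+\tilde A(t)\bigl(\psi(z)+o(1)\bigr),\qquad
\psi(z)=\begin{cases}D_\rho(z),&\rho<0,\\ \frac12\log^2z,&\rho=0.\end{cases}
\end{equation}
Unless stated otherwise, limits are taken as $x$ increases to the upper endpoint $x_F$ of $F$. The next three statements are Theorems 2.1, 2.3 and 2.6 of HLP.

\begin{theo}[Fr\'echet case]\label{t1}
Let $\bar F\in2RV_{-\alpha_1,\tau_1}$, $\alpha_1>0$, $\tau_1\le0$, with auxiliary function $\tilde A$. Then
\begin{equation}\label{r1}
\frac{\bar H(x)}{\bar F(x)}=\E{S^{\alpha_1}}+\frac{\E{S^{\alpha_1-\tau_1}}-\E{S^{\alpha_1}}}{\tau_1}\,\tilde A(x)(1+o(1)),
\end{equation}
and $\bar H\in2RV_{-\alpha_1,\tau_1}$ with auxiliary function $\tilde A\,\E{S^{\alpha_1-\tau_1}}/\E{S^{\alpha_1}}$.
\end{theo}

For the other two domains we put $t=1/\bar F(x)$ and impose the following condition.

\medskip\noindent
{\bf (C)} $F$ is continuous and strictly increasing on a left neighborhood of $x_F$. For some $\alpha_2>0$ and $\tau_2\le0$, the function $L(y)=y^{\alpha_2}\bar G(1-1/y)$ belongs to $2RV_{0,\tau_2}$ with auxiliary function $A$.

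\begin{theo}[Gumbel case]\label{t2}
Assume {\rm(C)}, and let $U\in2ERV_{0,\rho}$, $\rho\le0$, with auxiliary functions $a$ and $\tilde A$. With $\eta=\eta(x)=x/a(t)$,
\begin{align}
\frac{\bar H(x)}{\bar F(x)\bar G(1-1/\eta)}
&=\Gamma(\alpha_2+1)+\frac{\Gamma(\alpha_2-\tau_2+1)-\Gamma(\alpha_2+1)}{\tau_2}A(\eta)-\frac{\alpha_2\Gamma(\alpha_2+2)}{\eta}\notag\\
&\quad+K(\alpha_2,\rho)\tilde A(t)+o\Bigl(|A(\eta)|+\frac1\eta+|\tilde A(t)|\Bigr),\label{r2}
\end{align}
where $K(\alpha_2,\rho)=\Gamma(\alpha_2+1)\bigl((1-\rho)^{-\alpha_2}-1\bigr)/\rho$ for $\rho<0$, and $K(\alpha_2,0)=\alpha_2\Gamma(\alpha_2+2)/2$.
\end{theo}

\begin{theo}[Weibull case]\label{t3}
Assume {\rm(C)} with $x_F=1$, and let $1-U\in2RV_{-1/\alpha_1,\tau_1/\alpha_1}$, $\alpha_1>0$, $\tau_1\le0$, with auxiliary function $\tilde A$. With $B$ the Beta function,
\begin{align}
\frac{\bar H(x)}{\bar F(x)\bar G(x)}
&=\alpha_1B(\alpha_1,\alpha_2+1)-\frac{\alpha_1^2\alpha_2}{\tau_1}\bigl(B(\alpha_2,\alpha_1-\tau_1+1)-B(\alpha_2,\alpha_1+1)\bigr)\tilde A(t)\notag\\
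&\quad+\frac{\alpha_1}{\tau_2}\bigl(B(\alpha_1,\alpha_2-\tau_2+1)-B(\alpha_1,\alpha_2+1)\bigr)A\Bigl(\frac1{1-x}\Bigr)\notag\\
&\quad+\alpha_1\alpha_2B(\alpha_1+1,\alpha_2+1)(1-x)+o\Bigl(|\tilde A(t)|+\Bigl|A\Bigl(\frac1{1-x}\Bigr)\Bigr|+1-x\Bigr).\label{r3}
\end{align}
\end{theo}

\begin{remark}
a) In the Gumbel case HLP assume $\tau_2<0$. They also take $a=1/w(U)$, with $1/w$ introduced as the mean excess function, so that $\eta(x)=xw(x)$. Theorem \ref{t2} allows $\tau_2=0$ and any $a$ satisfying \eqref{2ERV}.

b) HLP print the three correction terms of \eqref{r2} and \eqref{r3} with one common factor $1+o(1)$. Their proofs compute three separate limits, which give exactly the remainders above. The two forms agree whenever the sum of the three terms has the same order as the expression inside $o(\cdot)$. When the terms cancel, the form with a common factor can be false, as Example \ref{cancel} shows.
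\end{remark}

\section{Examples}\label{ex}

In both examples $\bar F(x)=e^{-x^2}$, $x\ge0$. Then $U(t)=\sqrt{\log t}$, and \eqref{2ERV} holds with $\rho=0$, $a(t)=1/(2\sqrt{\log t})$ and $\tilde A(t)=-1/(2\log t)$. Hence $\eta=2x^2$ and $\tilde A(t)=-1/\eta$.

\begin{exxa}[Gumbel case with cancellation]\label{cancel}
Let $\bar G(1-u)=u(1+3u)/4$ for $0\le u\le1$. Then $\alpha_2=1$, $\tau_2=-1$, and the correction terms in \eqref{r2} add up to $-A(\eta)-3/\eta$. Both $A(y)=-3/y$ and $A(y)=-3/y+y^{-2}$ are auxiliary functions of $L$, and they give the sums $0$ and $-\eta^{-2}$. The left-hand side of \eqref{r2} does not depend on this choice, so an expansion with a common factor $1+o(1)$ cannot hold for both.
\end{exxa}

\begin{exxa}[Gumbel case with $\tau_2=0$]
Let $\bar G(1-u)=u(1-\log u)$ for $0<u\le1$. Then $\alpha_2=1$, $\tau_2=0$ and $A(y)=1/(1+\log y)$. The coefficient of $A(\eta)$ in \eqref{r2} is $-\Gamma'(2)=\gamma-1$, with $\gamma$ Euler's constant. Thus
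\[
\bar H(x)=\frac{e^{-x^2}}{2x^2}\bigl(\log(2x^2)+\gamma+o(1)\bigr).
\]
\end{exxa}

\section{Proofs}\label{proofs}

The letter $C$ denotes a finite non-random constant that may change from line to line. The first lemma, proved in the Appendix, supplies the dominating functions.

\begin{lem}\label{bounds}
{\rm a)} Let $f:(0,\infty)\to[0,1]$ belong to $2RV_{-\alpha,\tau}$, $\alpha>0$, with auxiliary function $A$. Put $p=\alpha-\tau+1$ and define $\Lambda_y$ by
\begin{equation}\label{Lambda}
\frac{f(y/v)}{f(y)}=v^\alpha+A(y)\Lambda_y(v),\qquad v>0 .
\end{equation}
As $y\to\infty$, we have $A(yz)/A(y)\to z^\tau$ for $z>0$, and $\Lambda_y(v)\to v^\alpha D_\tau(1/v)$ locally uniformly in $v>0$. Moreover, $|\Lambda_y(v)|\le C(1+v^p)$ for all $v>0$ and all large $y$.

{\rm b)} If \eqref{2ERV} holds and $\delta>0$, then for all $u\ge0$ and all large $t$,
\[
\Bigl|\frac{U(te^u)-U(t)}{a(t)}-u\Bigr|\le C|\tilde A(t)|e^{\delta u}.
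\]
\end{lem}

\begin{lem}[Breiman's lemma with a moving multiplier]\label{key}
Let $f,A,p$ be as in Lemma \ref{bounds} a), and let $y=y(x)\to\infty$ and $0<\ve=\ve(x)\to0$. Suppose that random variables $W>0$, $W_x>0$, $\Delta_x$ and $M\ge0$ satisfy, almost surely,
\begin{equation}\label{hyp}
W_x=W+\Delta_x+o(\ve),\qquad |W_x-W|+|\Delta_x|\le\ve M,
\end{equation}
and that $(W+M)^p$ and $W^{\alpha-1}M$ are integrable. Then
\begin{equation}\label{master}
\frac{\E{f(y/W_x)}}{f(y)}=\E{W^\alpha}+\alpha\E{W^{\alpha-1}\Delta_x}+\E{W^\alpha D_\tau(1/W)}A(y)+o\bigl(\ve+|A(y)|\bigr).
\end{equation}
\end{lem}

\noindent\textsc{Proof of Lemma \ref{key}.}
By \eqref{Lambda}, the left-hand side equals $\E{W_x^\alpha}+A(y)\E{\Lambda_y(W_x)}$. We have $W_x\to W>0$, and $W_x\le W+M$ once $\ve\le1$. Lemma \ref{bounds} a) and dominated convergence therefore give $\E{\Lambda_y(W_x)}\to\E{W^\alpha D_\tau(1/W)}$.

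Next, $(W_x^\alpha-W^\alpha-\alpha W^{\alpha-1}\Delta_x)/\ve\to0$ almost surely by \eqref{hyp}. Since $1-s^\alpha\le(\alpha+1)(1-s)$ on $[0,1]$,
\[
|W_x^\alpha-W^\alpha|\le(\alpha+1)|W_x-W|\max(W,W_x)^{\alpha-1}.
\]
The maximum lies between $W$ and $W+M$, so the quotient is dominated by the integrable variable $C\bigl(W^{\alpha-1}M+(W+M)^\alpha\bigr)$. Its expectation thus tends to $0$, which proves \eqref{master}. \QED

\noindent\textsc{Proof of Theorem \ref{t1}.}
Since $\bar H(x)=\E{\bar F(x/S)}$, we apply Lemma \ref{key} with $f=\bar F$, $y=x$, $W_x=W=S$, $\Delta_x=M=0$ and $\ve=|\tilde A(x)|$. It gives
\[
\bar H(x)=\bar F(x)\E{S^{\alpha_1}}\bigl[1+(c+o(1))\tilde A(x)\bigr],\qquad c=\frac{\E{S^{\alpha_1}D_{\tau_1}(1/S)}}{\E{S^{\alpha_1}}}>0,
\]
which is \eqref{r1}. Using $\tilde A(xz)\sim z^{\tau_1}\tilde A(x)$ and $z^{\tau_1}-1=\tau_1D_{\tau_1}(z)$, we obtain
\[
\frac{\bar H(xz)}{\bar H(x)}=z^{-\alpha_1}\bigl[1+\tilde A(x)\bigl((1+c\tau_1)D_{\tau_1}(z)+o(1)\bigr)\bigr].
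\]
Finally, $1+c\tau_1=\E{S^{\alpha_1-\tau_1}}/\E{S^{\alpha_1}}$. \QED

The other two proofs start from the same identity. In both theorems $U$ is not eventually constant, so $F$ has no atom at $x_F$ and $t\to\infty$. By (C), $U(t)=x$ for $x$ near $x_F$. Let $\xi$ be a standard exponential variable. Then $R$ has the law of $U(e^\xi)$, and $U(e^\xi)>x$ exactly when $\xi>\log t$. By lack of memory, $R$ given $R>x$ has the law of $R_x=U(te^\xi)>x$. Put $f(y)=\bar G(1-1/y)$ for $y>0$; by (C), $f\in2RV_{-\alpha_2,\tau_2}$ with auxiliary function $A$. For any $y>0$,
\begin{equation}\label{swap}
\frac{\bar H(x)}{\bar F(x)}=\E{\bar G(x/R_x)}=\E{f(y/W_x)},\qquad W_x=y\Bigl(1-\frac x{R_x}\Bigr).
\end{equation}
It remains to choose $y$ and to expand $W_x$.

\medskip\noindent\textsc{Proof of Theorem \ref{t2}.}
Take $y=\eta=U(t)/a(t)$. For every $z>1$ we have $\eta\ge(U(t)-U(t/z))/a(t)\to\log z$, so $\eta\to\infty$. With $Q_x=(R_x-x)/a(t)$,
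\[
W_x=Q_x-\frac{Q_x^2}{\eta+Q_x},\qquad Q_x=\xi+\tilde A(t)\bigl(\psi(e^\xi)+o(1)\bigr),
\]
the second relation being \eqref{2ERV}. Hence the first part of \eqref{hyp} holds with
\[
W=\xi,\qquad \Delta_x=\tilde A(t)\psi(e^\xi)-\frac{\xi^2}\eta,\qquad \ve=|\tilde A(t)|+\frac1\eta .
\]
By Lemma \ref{bounds} b), $|Q_x-\xi|\le C|\tilde A(t)|e^{\delta\xi}$, and in particular $0<Q_x\le Ce^{\delta\xi}$. So the second part of \eqref{hyp} holds with $M=Ce^{2\delta\xi}$. The integrability conditions are met if we choose $\delta$ with $2\delta p<1$.

From $\E{\xi^{\beta-1}e^{\rho\xi}}=\Gamma(\beta)(1-\rho)^{-\beta}$, $\beta>0$, we get $\E{W^{\alpha_2}}=\Gamma(\alpha_2+1)$ and
\begin{align*}
\alpha_2\E{W^{\alpha_2-1}\Delta_x}&=K(\alpha_2,\rho)\tilde A(t)-\frac{\alpha_2\Gamma(\alpha_2+2)}\eta,\\
\E{W^{\alpha_2}D_{\tau_2}(1/W)}&=\frac{\Gamma(\alpha_2-\tau_2+1)-\Gamma(\alpha_2+1)}{\tau_2}.
\end{align*}
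Now \eqref{swap} and \eqref{master} give \eqref{r2}. \QED

\noindent\textsc{Proof of Theorem \ref{t3}.}
Take $y=1/(1-x)$, so that $f(y)=\bar G(x)$. Put $V=e^{-\xi/\alpha_1}$ and $V_x=(1-R_x)/(1-x)\in[0,1]$. Then
\[
W_x=1-V_x+(1-x)\frac{V_x(1-V_x)}{R_x},\qquad V_x=V+\tilde A(t)\bigl(\alpha_1VD_{\tau_1}(1/V)+o(1)\bigr).
\]
The second relation is Lemma \ref{bounds} a) for the function $1-U$ at $v=e^{-\xi}\le1$, and that lemma also bounds the coefficient of $\tilde A(t)$ by a constant. Since $x<R_x\le1$, \eqref{hyp} holds with a constant $M$ and
\[
W=1-V,\qquad \Delta_x=-\alpha_1\tilde A(t)VD_{\tau_1}(1/V)+(1-x)V(1-V),\qquad \ve=|\tilde A(t)|+1-x .
\]
The variable $V$ has density $\alpha_1v^{\alpha_1-1}$ on $(0,1)$, so $\E{V^jW^{k-1}}=\alpha_1B(\alpha_1+j,k)$ for $j\ge0$ and $k>0$. This verifies the integrability conditions and evaluates each expectation in \eqref{master}. Together with \eqref{swap}, the result is \eqref{r3}. \QED

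\section{Appendix}

We prove Lemma \ref{bounds} from the following first-order facts; see Bingham et al.\ (1987), Theorems 1.5.6 and 3.1.16, and de Haan and Ferreira (2006), Appendix B.

\medskip\noindent
{\bf Potter's bounds.} If $b\in RV_\tau$ and $\delta>0$, then $b(s)/b(t)\le2\max\bigl((s/t)^{\tau+\delta},(s/t)^{\tau-\delta}\bigr)$ for all large $s$ and $t$.

\medskip\noindent
{\bf Uniform convergence theorem.} Let $h$ be measurable, let $b$ be eventually of constant sign, and suppose that for some $c\ne0$,
\begin{equation}\label{ERV}
\frac{h(tz)-h(t)}{b(t)}\to cD_\tau(z),\qquad t\to\infty,\ z>0 .
\end{equation}
Then the convergence is locally uniform in $z>0$, and $|b|$ is asymptotically equivalent to a function in $RV_\tau$.

\begin{lem}\label{tel}
Let \eqref{ERV} hold with $\tau\le0$, and let $h$ be bounded on bounded subsets of $(0,\infty)$. For each $\delta>0$,
\[
|h(tz)-h(t)|\le C|b(t)|\max(z^\delta,z^{\tau-\delta})\qquad\text{for all $z>0$ and all large $t$.}
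\]
\end{lem}

\noindent\textsc{Proof of Lemma \ref{tel}.}
We may assume that $b\in RV_\tau$ and, for a large $t_0$, that $b(t)=b(t_0)$ for $t\le t_0$. Put $m(z)=\max(z^\delta,z^{\tau-\delta})$, which increases as $z$ moves away from $1$. Potter's bounds give $b(tz)\le2b(t)m(z)$ for all $t,z>0$. If $|\log z|\le1$, then $|h(tz)-h(t)|\le Cb(t)$ for all $t>0$, by uniform convergence for $t\ge t_0$ and by boundedness for $t<t_0$. For general $z\neq1$, pass from $t$ to $tz$ in $n=\lceil|\log z|\rceil$ steps of ratio $z^{1/n}$. This gives $|h(tz)-h(t)|\le Cn\,b(t)m(z)$. The factor $n\le1+|\log z|$ is absorbed because $\delta$ is arbitrary. \QED

\noindent\textsc{Proof of Lemma \ref{bounds}.}
a) By \eqref{2RV}, the slowly varying function $h(y)=y^\alpha f(y)$ satisfies \eqref{ERV} with $b=hA$ and $c=1$. Also $\Lambda_y(v)=v^\alpha\bigl(h(y/v)-h(y)\bigr)/b(y)$. The two limits follow from the uniform convergence theorem, and the bound from Lemma \ref{tel} with $\delta=\min(\alpha,1)$.

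b) Put $b=a\tilde A$ and $P_t(u)=\bigl(U(te^u)-U(t)-a(t)u\bigr)/b(t)$, so that $P_t(u)\to\psi(e^u)$ for every real $u$. The functions
\[
d(t)=U(et)-U(t),\qquad r(t)=U(t)-\int_0^1U(te^v)\dd v
\]
are measurable and bounded on bounded sets, and $U(te^u)-U(t)=\int_0^ud(te^v)\dd v+r(te^u)-r(t)$. As $d(t)=a(t)+b(t)P_t(1)$, this reads
\begin{equation}\label{split}
P_t(u)=uP_t(1)+\int_0^u\frac{d(te^v)-d(t)}{b(t)}\dd v+\frac{r(te^u)-r(t)}{b(t)} .
\end{equation}
Both $d$ and $r$ satisfy \eqref{ERV} with $\tau=\rho$. Indeed,
\[
\frac{d(te^u)-d(t)}{b(t)}=P_t(u+1)-P_t(u)-P_t(1)\to cD_\rho(e^u),
\]
where $c=e^\rho-1$ for $\rho<0$ and $c=1$ for $\rho=0$. This convergence is locally uniform, so \eqref{split} yields
\[
\frac{r(te^u)-r(t)}{b(t)}\to\psi(e^u)-u\psi(e)-c\int_0^uD_\rho(e^v)\dd v=c'D_\rho(e^u),
\]
where $c'=1-D_\rho(e)>0$ for $\rho<0$ and $c'=-1/2$ for $\rho=0$. Applying Lemma \ref{tel} to $d$ and $r$ in \eqref{split} gives $|P_t(u)|\le Ce^{\delta u}$ for $u\ge0$ and large $t$, as claimed. \QED

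\begin{thebibliography}{99}
\bibitem{BGT} Bingham, N.H., Goldie, C.M., Teugels, J.L. (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem{Br} Breiman, L. (1965). On some limit theorems similar to the arc-sin law. \emph{Theory Probab. Appl.} 10, 323--331.
\bibitem{dHF} de Haan, L., Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.
\bibitem{dHS} de Haan, L., Stadtm\"uller, U. (1996). Generalized regular variation of second order. \emph{J. Austral. Math. Soc. Ser. A} 61, 381--395.
\bibitem{DHPP} Draisma, G., de Haan, L., Peng, L., Pereira, T.T. (1999). A bootstrap-based method to achieve optimality in estimating the extreme-value index. \emph{Extremes} 2, 367--404.
\bibitem{Dr} Drees, H. (1998). On smooth statistical tail functionals. \emph{Scand. J. Statist.} 25, 187--210.
\bibitem{HLP} Hashorva, E., Ling, C., Peng, Z. (2014). Second-order tail asymptotics of deflated risks. \emph{Insurance Math. Econom.} 56, 88--101. Our references are to the preprint arXiv:1305.2586.
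\bibitem{HPT} Hashorva, E., Pakes, A.G., Tang, Q. (2010). Asymptotics of random contractions. \emph{Insurance Math. Econom.} 47, 405--414.
\bibitem{LP} Ling, C., Peng, Z. (2015). Approximations of Weyl fractional-order integrals with insurance applications. arXiv:1502.00876.
\bibitem{MH} Mao, T., Hu, T. (2012). Second-order properties of the Haezendonck--Goovaerts risk measure for extreme risks. \emph{Insurance Math. Econom.} 51, 333--343.
\bibitem{OW} Omey, E., Willekens, E. (1988). $\Pi$-variation with remainder. \emph{J. London Math. Soc. (2)} 37, 105--118.
\end{thebibliography}

\end{document}
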